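# Exact attainable sets for Temple systems with boundary controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Coclite placed the attainable set of a genuinely nonlinear Temple system between two sets defined by Oleinik inequalities with different, unspecified constants, after four crossing times. We determine the attainable set exactly under a sign condition on the characteristic speeds. The condition holds for Langmuir chromatography with any number of components, and it is necessary for our formula to hold on all sub-boxes of states. For every system covered by their theorem, we reduce the control time to one crossing time and give explicit, asymptotically coinciding inner and outer bounds. The main tool is a Lax–Oleinik formula for Temple systems.

## 1. Setting and known results

Consider
$$u_t+f(u)_x=0,\qquad u\in\mathbb R^n,\qquad (t,x)\in\Omega=[0,T]\times[a,b],$$
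under the hypotheses of [AC]:

- The flux is smooth, and there are Riemann coordinates $w$ whose level sets are hyperplanes. States lie in the compact convex set $\Gamma=u(B)$, where $B=\prod I_i$ and $I_i=[\alpha_i,\beta_i]$.
- Each field is genuinely nonlinear: $\partial_i\lambda_i>0$, where $\partial_i=\partial/\partial w_i$.
- The ranges $\Lambda_i=\lambda_i(B)=[\lambda_i^-,\lambda_i^+]$ are disjoint and increasingly ordered. They are negative for $i\le p$ and positive for $i>p$, where $0\le p\le n$.

We identify states with their Riemann coordinates. The $i$-waves enter at $a_i=a$ if $i>p$, and at $a_i=b$ if $i\le p$. Put
$$d_i(x)=|x-a_i|,\qquad T_+=\frac{b-a}{\lambda_{p+1}^-},\qquad T_-=\frac{b-a}{|\lambda_p^+|},\qquad T^*=\max(T_+,T_-).$$
A time referring to a missing family is $0$.

Write the hyperplane $\{w_i=\xi\}$ as $\ell_i(\xi)\cdot u=m_i(\xi)$, with smooth coefficients oriented so that
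$$N_i(w):=\ell_i(w_i)\cdot\partial_iu(w)>0 .$$
Since $\partial_jf=\lambda_j\partial_ju$, the quantity $\ell_i(\xi)\cdot f$ has a constant value $q_i(\xi)$ on this hyperplane.

The vector $\partial_iu$ is annihilated by $\ell_j(w_j)$ for all $j\ne i$, so its direction does not depend on $w_i$. Hence $\ell_i(\xi)\cdot\partial_iu(w)>0$ for all $\xi$ and $w$. Let $w^\theta$ be $w$ with $w_i$ replaced by $\theta$. Then
$$\begin{aligned}
\eta_i(\xi,w):=\ell_i(\xi)\cdot u-m_i(\xi)&=\int_\xi^{w_i}\ell_i(\xi)\cdot\partial_iu(w^\theta)\,d\theta=k_i(\xi,w)(w_i-\xi),\\
\ell_i(\xi)\cdot f-q_i(\xi)&=\int_\xi^{w_i}\lambda_i(w^\theta)\,\ell_i(\xi)\cdot\partial_iu(w^\theta)\,d\theta=\sigma_i(\xi,w)\,\eta_i(\xi,w).
\end{aligned}\tag{1}$$
Here $k_i>0$ is smooth, $k_i(w_i,w)=N_i(w)$, and $\sigma_i\in\Lambda_i$ is a weighted mean of $\lambda_i(w^\theta)$.

An *entropy solution* is a weak solution $u\in L^\infty(\Omega;\Gamma)$ satisfying the Kruzhkov-type inequalities of Temple systems (see [S]):
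$$\partial_t|\eta_i(\xi,u)|+\partial_x\big(\sigma_i(\xi,u)|\eta_i(\xi,u)|\big)\le0\qquad(1\le i\le n,\ \xi\in I_i)\tag{2}$$
in the interior of $\Omega$. It has a Lipschitz potential $V$, with $V_x=u$ and $V_t=-f(u)$. This defines $u(t,\cdot)=V_x(t,\cdot)$ for every $t$.

Fix an arbitrary $\bar u\in L^\infty([a,b];\Gamma)$. The *attainable set* $\mathcal A(T)$ consists of the profiles $u(T,\cdot)$ of entropy solutions with $u(0,\cdot)=\bar u$. The controls are the boundary traces. The remark at the end of Section 4 checks that this agrees with the formulation in [AC].

**Known results.** For a profile $\varphi\in L^\infty([a,b];\Gamma)$, write $w(x)=w(\varphi(x))$. Let $K^\rho$ be the set of profiles with $\partial_xw_i\le\rho/d_i$ for all $i$. Such inequalities are meant in distributions on $(a,b)$. The main theorem of [AC] gives
$$K^{\rho'}\subset\mathcal A(T)\subset K^{\rho}\qquad\text{for }T>4T^*,$$
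where $\rho'<\rho$ depend on unspecified front-tracking constants. To my knowledge this is still the best description for these systems.

Exact descriptions are known for convex scalar laws: see [AM] for boundary controls, [CP] for initial controls and [AT] for discontinuous fluxes. The paper [ADGR] treats triangular systems, in which a scalar law drives linear equations. For Oleinik estimates for Temple systems see [BG, HJ]. For general systems, even constant states may be unattainable [BC].

## 2. New results

For $Z=(t,x,V)\in\mathbb R^{n+2}$ define
$$L_i(\xi)Z=\ell_i(\xi)\cdot V-m_i(\xi)x+q_i(\xi)t,\qquad h_i(Z)=\min_{\xi\in I_i}L_i(\xi)Z .$$
For $w\in B$ define
$$R_i(w)=\frac{(1,\ \lambda_i,\ \lambda_iu-f)}{|\lambda_i|},\qquad g_i(w)=\frac{N_i\,\partial_i\lambda_i}{|\lambda_i|}>0 .$$
Given a profile $\varphi$ and a constant $V_*\in\mathbb R^n$, put
$$P(x)=\Big(T,\ x,\ V_*+\int_a^x\varphi\Big),\qquad F_j(Z)=-\max_{y\in[a,b]}h_j(P(y)-Z).$$
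By Lemma 4 below, there is exactly one $\omega=\omega^i(x)\in B$ such that
$$\omega_i=w_i(x),\qquad F_j\big(P(x)-d_i(x)R_i(\omega)\big)=0\quad(j\ne i).$$
These $n-1$ scalar equations involve only the target $\varphi$. They do not depend on $T$, $V_*$ or $\bar u$. Let $\mathcal R$ be the set of profiles satisfying
$$\boxed{\ \partial_xw_i\le\frac{N_i(w(x))}{d_i(x)\,g_i(\omega^i(x))},\qquad i=1,\dots,n.\ }\tag{3}$$
For $n=1$ and $f'>0$, this is the condition $\varphi'\le f'(\varphi)/((x-a)f''(\varphi))$ of [AM].

Our sign condition is
$$(\lambda_j-\lambda_i)\,\partial_jg_i\ge0\quad\text{on }B,\qquad\text{for all }j\neq i.\tag{M}$$
It can be checked from the speeds alone. Indeed, applying $\ell_i(w_i)$ to $\partial_j(\lambda_i\partial_iu)=\partial_i(\lambda_j\partial_ju)$ gives
$$\partial_j\log N_i=\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}.\tag{4}$$

**Theorem A (exact attainable set).**

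1. For every system, $\mathcal R\subset\mathcal A(T)$ when $T\ge T_++T_-$.
2. If (M) holds, then $\mathcal A(T)=\mathcal R$ for every $T\ge T_++T_-$ and every $\bar u$.
3. If (M) fails, there is a sub-box of $B$ for which the corresponding sets satisfy $\mathcal R\ne\mathcal A(T)$ for all large $T$.

Section 8 verifies (M) for Langmuir chromatography.

Let $\overline g_i(\xi)$ and $\underline g_i(\xi)$ be the maximum and minimum of $g_i$ on $B\cap\{w_i=\xi\}$. Define $K_{\rm in}$ and $K_{\rm out}$ by (3), with $g_i(\omega^i(x))$ replaced by $\overline g_i(w_i(x))$ and $\underline g_i(w_i(x))$ respectively.

**Theorem B (all systems, one crossing time).** For every $T\ge T^*$ and every $\bar u$,
$$K_{\rm in}\subset\mathcal A(T)\subset K_{\rm out}.$$
Some constant state cannot be steered to another constant state in time $T$ if
$$T<T_*:=(b-a)\Big/\min_{i}\,\min_{\xi\in I_i}\,\max_{w_i=\xi}|\lambda_i(w)|.$$

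For a fixed system, both $\overline g_i/\underline g_i$ and $T^*/T_*$ are $1+O(\operatorname{diam}B)$. Thus the two bounds coincide asymptotically on small boxes. The factor $4$ of [AC] is replaced by $1$, which is the best universal factor. When (M) fails, we obtain these bounds and Theorem A(1), but no exact description.

Both theorems rest on the following formula.

**Theorem C (Lax–Oleinik formula).** Let $u$ be an entropy solution and $X(t,x)=(t,x,V(t,x))$. For $z=(t,x)$ with $t>0$ and $a<x<b$, let $\Sigma_i(z)$ be the set of $(t',x')\in\partial\Omega$ with $t'<t$ and $(x-x')/(t-t')\in\Lambda_i$. For every $i$:

- **(a)** $h_i(X(z)-X(z'))\le0$ whenever $z,z'\in\Omega$ and $z$ is later than $z'$.
- **(b)** For $z$ as above, equality holds for some $z'\in\Sigma_i(z)$.

Consequently $X(z)$ is the unique point $Z$ over $z$ such that
$$\max_{z'\in\Sigma_i(z)}\ \min_{\xi\in I_i}L_i(\xi)\big(Z-X(z')\big)=0,\qquad i=1,\dots,n.$$

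The use of potentials and of a backward solution follows the scalar theory [CP, AT]. Theorem C can be viewed as a counterpart, valid with shocks, of the implicit integration of smooth solutions of rich systems due to Tsarev and Serre (see [S]). Joining a forward and a backward solution is a standard control strategy [LR].

## 3. Geometry of the potential

Below, $c$ and $C$ denote positive constants, and primes on $L_i$ denote $\xi$-derivatives. Put
$$\Pi(w)=\{(t,x,\,xu(w)-tf(u(w)))\}=\bigcap_j\ker L_j(w_j),\qquad \mathcal C=\bigcup_{w\in B}\Pi(w).$$
Say that $Z$ *has a $j$-root* if $L_j(\xi)Z=0$ for some $\xi\in I_j$. In that case $h_j(Z)\le0$. A vector lies in the closed symmetric cone $\mathcal C$ exactly when it has a $j$-root for every $j$.

For $Z=(t,x,V)\in\Pi(w)$, formula (1) gives
$$L_j(\xi)Z=(x-t\sigma_j(\xi,w))\,\eta_j(\xi,w),\qquad L_j'(w_j)Z=-N_j(w)(x-t\lambda_j(w)).\tag{5}$$
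It also gives
$$|\lambda_i(w)|\,L_i(\xi)R_i(w)=\int_\xi^{w_i}\big(\lambda_i(w)-\lambda_i(w^\theta)\big)\,\ell_i(\xi)\cdot\partial_iu(w^\theta)\,d\theta .$$
By genuine nonlinearity,
$$L_i(\xi)R_i(w)\ge c(\xi-w_i)^2,\qquad L_i''(w_i)R_i(w)=g_i(w).\tag{6}$$

A *graph* is a Lipschitz map $X(t,x)=(t,x,V(t,x))$. It comes from a $\Gamma$-valued weak solution exactly when almost every tangent plane is some $\Pi(w)$. A *chord* is a difference $X(z)-X(z')=(t,x,V)$, and its *slope* is $x/t$.

**Lemma 1.** Let $X$ be a graph over a convex domain whose tangent planes lie a.e. in $\mathcal C$. If a chord $\Delta=(t,x,V)$ satisfies $x\ge t\lambda$ for all $\lambda\in\Lambda_j$, then
$$L_j(\alpha_j)\Delta\ge0\ge L_j(\beta_j)\Delta.$$
Hence every chord whose slope is not interior to $\Lambda_j$ has a $j$-root.

*Proof.* By (5), the inequalities hold a.e. for the derivative of $X$ in the direction $(t,x)$. Integrate, and apply the intermediate value theorem to $\pm\Delta$. ∎

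In the same way, $L_j(\alpha_j)P(x)$ is nondecreasing and $L_j(\beta_j)P(x)$ is nonincreasing. So the chords of $P$ lie in $\mathcal C$, and every $F_j$ vanishes on $P$.

Call $Z=(t,x,V)$ an *$i$-contact* if $t>0$, $Z\in\mathcal C$ and $h_i(Z)=0$.

**Lemma 2.** For an $i$-contact $Z$, the minimizer $\xi_0$ in $h_i(Z)$ is unique; we call it the *parameter* of $Z$. Moreover:

- $L_i(\xi)Z\ge ct(\xi-\xi_0)^2$ for $\xi\in I_i$.
- $h_i$ is $C^1$ near $Z$, with differential $L_i(\xi)$, where $\xi$ is the minimizer.
- If $\alpha_i<\xi_0<\beta_i$, then $Z=|x|R_i(w)$ for some $w\in B$ with $w_i=\xi_0$.

*Proof.* For any minimizer $\xi_0$ we have $Z\in\Pi(w)$ with $w_i=\xi_0$. Put $e=x-t\lambda_i(w)$. Then
$$L_i(\xi)Z=t|\lambda_i(w)|\,L_i(\xi)R_i(w)+e\,\eta_i(\xi,w).$$
The first-order condition at $\xi_0$ gives $e(\xi_0-\xi)\ge0$ on $I_i$. So the last term is nonnegative, and $e=0$ if $\xi_0$ is interior. With (6), this proves uniqueness and the first and third claims.

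For $Z'$ near $Z$, all minimizers lie near $\xi_0$. There $L_i(\cdot)Z'$ is strictly monotone if $e\ne0$, and strictly convex if $e=0$. The minimizer is therefore unique, which gives the second claim. ∎

Call $G:\mathbb R^{n+2}\to\mathbb R$ *of type $j$* if $G(Z)-G(Z')\ge h_j(Z-Z')$ for all $Z,Z'$. Exchanging $Z,Z'$ and using the intermediate value theorem gives
$$G(Z)-G(Z')=L_j(\zeta_j)(Z-Z')\quad\text{for some }\zeta_j\in I_j.\tag{7}$$
Since $h_j$ is superadditive, $h_j(\cdot-Q)$ and $-h_j(Q-\cdot)$ are of type $j$. So is $L_j(\xi)$. The property is preserved by maxima and minima, so $F_j$ is of type $j$.

**Lemma 3.** Let $G_j$ be of type $j$ for each $j$. Then $Z\mapsto(t,x,G_1(Z),\dots,G_n(Z))$ is a bi-Lipschitz bijection of $\mathbb R^{n+2}$. The common zero set of the $G_j$ is a graph over $\mathbb R^2$ whose chords lie in $\mathcal C$.

*Proof.* By (7), increments of the map are given by the linear maps $(t,x,L_1(\zeta_1),\dots,L_n(\zeta_n))$, $\zeta\in B$. These form a compact set of invertible maps, so the map is bi-Lipschitz. Its image is closed, and it is open by invariance of domain. The assertion about chords follows from (7). ∎

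**Lemma 4.** For $x\in[a,b]$, $\xi\in I_i$ and $r>0$, there is exactly one $\omega\in B$ with
$$\omega_i=\xi,\qquad F_j(P(x)-rR_i(\omega))=0\quad(j\neq i).$$
The function $A_i(x,\xi,r):=r\,g_i(\omega)$ is continuous, and strictly increasing in $r$.

If $\tilde\omega\in B$, $\tilde\omega_i=\xi$ and $\tilde Q=P(x)-rR_i(\tilde\omega)$, then for some $\zeta\in B$,
$$r\,g_i(\tilde\omega)-A_i(x,\xi,r)=\sum_{j\ne i}\frac{|\lambda_i|\,\partial_jg_i}{N_j\,(\lambda_j-\lambda_i)}(\zeta)\;F_j(\tilde Q).\tag{8}$$

*Proof.* Let $\zeta\in B$ with $\zeta_i=\xi$. By (5), the common kernel of $L_i(\xi)$, $L_i'(\xi)$ and the $L_j(\zeta_j)$, $j\ne i$, is the line $\mathbb RR_i(\zeta)$. The $x$-component of $R_i$ is $\pm1$. Hence these forms, together with the coordinate $x$, are a basis of the dual space.

As in Lemma 3, the map with components $x$, $L_i(\xi)$, $L_i'(\xi)$, $(F_j)_{j\neq i}$ is a bi-Lipschitz bijection, uniformly in $\xi$. So there is a unique $Q$, continuous in $(x,\xi,r)$, such that:

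- $F_j(Q)=0$ for $j\ne i$;
- $P(x)-Q$ is annihilated by $L_i(\xi)$ and $L_i'(\xi)$, and has $x$-component $r\operatorname{sgn}\lambda_i$.

Since $F_j(P(x))=0$, (7) gives $P(x)-Q=rR_i(\omega)$. The state $\omega$ is unique because, by (5), $\omega_j$ is the only $j$-root of $R_i(\omega)$.

By (6), $A_i=L_i''(\xi)(P(x)-Q)$, which is continuous. If $Q'$ corresponds to $r'>r$, the same argument gives $Q-Q'=(r'-r)R_i(\zeta)$ for some $\zeta$ with $\zeta_i=\xi$. So $A_i$ increases by $(r'-r)g_i(\zeta)>0$.

For (8), use (7) to choose $\zeta$ with $\zeta_i=\xi$ and $F_j(\tilde Q)=L_j(\zeta_j)(\tilde Q-Q)$ for $j\ne i$. Differentiate the identities $L_k(w_k)R_i(w)=0$ and $L_i'(w_i)R_i(w)=0$ with respect to $w_j$, $j\ne i$. This shows that $\partial_jR_i(\zeta)$ is annihilated by $L_i(\xi)$ and $L_i'(\xi)$, and that
$$L_k(\zeta_k)\,\partial_jR_i(\zeta)=\delta_{jk}\,N_j(\lambda_i-\lambda_j)/|\lambda_i|.$$
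Its $x$-component is zero. Testing against the basis above, we obtain
$$r\big(R_i(\omega)-R_i(\tilde\omega)\big)=\tilde Q-Q=\sum_{j\ne i}F_j(\tilde Q)\,\frac{|\lambda_i|\,\partial_jR_i}{N_j(\lambda_i-\lambda_j)}(\zeta).$$
Applying $L_i''(\xi)$ gives (8). ∎

## 4. The formula and the sharp decay estimate

### Proof of Theorem C

Let $\mathcal K=\{(\tau,s\tau):\tau\ge0,\ s\in\Lambda_i\}$.

*Step 1: a maximum principle.* Let $z=(t,x)$ be interior, $\xi\in I_i$, and $\delta>0$ small. We claim that some $z'\in z-\mathcal K$ at time $t-\delta$ satisfies $L_i(\xi)X(z')=L_i(\xi)X(z)$.

The function $\Phi=L_i(\xi)X$ has $\Phi_x=\eta_i$ and $\Phi_t=-\sigma_i\eta_i$. Consider the triangle cut from $z-\mathcal K$ at time $t-\delta$. Let $\chi$ be the distance from $\Phi$ to its range on the base. Then $\chi\ge0$ is Lipschitz, vanishes on the base, and satisfies $\chi_t+\sigma_i\chi_x=0$ a.e. By (2),
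$$(\chi|\eta_i|)_t+(\sigma_i\chi|\eta_i|)_x\le0.$$
Since $\sigma_i\in\Lambda_i$, the integral of $\chi|\eta_i|$ over horizontal sections of the triangle is essentially nonincreasing in time. It tends to $0$ at the base. Hence $\nabla(\chi^2)=0$ a.e. in the triangle, so $\chi(z)=0$. This proves the claim.

*Step 2: differentiability.* Consider chords $\Delta$ with time component $\tau>0$ and slope in $\Lambda_i$. By Lemma 1, the vectors $\Delta/\tau$ lie in a compact set of vectors having $j$-roots for all $j\neq i$. The zeros of $h_i$ in this set are $i$-contacts. By Lemma 2 and homogeneity, there is $\varepsilon_0>0$ such that $h_i$ is differentiable at $\Delta$, with differential some $L_i(\xi)$, whenever $|h_i(\Delta)|\le\varepsilon_0\tau$.

Fix $0<\varepsilon<\varepsilon_0$. Let $z_0=(t_0,x_0)$ be an interior point where $X$ is differentiable with tangent plane $\Pi(w)$. Almost every point is of this kind.

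*Step 3: proof of (a).* Take an interior point $z_1\in z_0+\mathcal K$. Since $\Lambda_i$ has one sign, the parallelogram $D=(z_0+\mathcal K)\cap(z_1-\mathcal K)$ lies in the interior of $\Omega$. Put $H(z)=h_i(X(z)-X(z_0))$. As $z\to z_0$ in $D$,
$$H(z)\le L_i(w_i)(X(z)-X(z_0))=o(t-t_0).$$
So the set of $z\in D\setminus\{z_0\}$ with $H(z)\ge\varepsilon(t-t_0)$ is compact.

Suppose this set is nonempty, and take an earliest point $z$ in it. Then $H(z)=\varepsilon(t-t_0)$. By Lemma 1, $z$ is interior to $z_0+\mathcal K$. Steps 1 and 2 give $z'\in D$ at time $t-\delta$ with
$$H(z')=H(z)+o(\delta)>\varepsilon(t-\delta-t_0),$$
a contradiction. Letting $\varepsilon\to0$ gives $H(z_1)\le0$. Lemma 1 covers the other slopes, and continuity covers all pairs of points.

*Step 4: proof of (b).* Let $S$ be the compact set of $z\in\Omega\cap(z_0-\mathcal K)$ with
$$h_i(X(z_0)-X(z))\ge-\varepsilon(t_0-t).$$
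Since $h_i(R_i(w))=0$, it contains $z_0-\tau(1,\lambda_i(w))$ for small $\tau>0$.

Take an earliest point of $S$. By (a), Step 2 applies to its chord. If the point were interior to $\Omega$, Step 1 would produce an earlier point of $S$. So it lies in $\Sigma_i(z_0)$. Let $\varepsilon\to0$, and then approximate any $z$ by such points $z_0$. This proves (b).

The final assertion of the theorem follows from Lemma 3. ∎

By Lemma 1, the chord in (b) is an $i$-contact.

**Lemma 5.** Let $P$ be the curve of a profile $\varphi$ at some fixed time, and let $J$ be an open interval. Suppose that for each $x\in J$ there is a point $Q_x$ such that:

- $P(x)-Q_x$ is an $i$-contact, with parameter $\xi(x)$ and time component at least $\tau>0$;
- $h_i(P(y)-Q_x)\le0$ for all $y\in J$.

Then $w_i=\xi$ a.e., and $\xi(y)-\xi(x)\le C(y-x)/\tau$ for $x<y$. At a.e. $x$ with $\alpha_i<\xi(x)<\beta_i$,
$$\xi'(x)\le N_i(w(x))/A,\qquad A:=L_i''(\xi(x))(P(x)-Q_x)>0.$$

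*Proof.* Let $y=x+\delta$, and let $\xi(x)+\epsilon$ be a minimizer for $h_i(P(y)-Q_x)$. Then
$$L_i(\xi(x)+\epsilon)(P(x)-Q_x)+\int_x^y\eta_i(\xi(x)+\epsilon,w(s))\,ds\le0.\tag{9}$$
Let $\bar w$ be the Riemann coordinates of the mean of $\varphi$ between $x$ and $y$. Since $\eta_i$ is affine in $u$, Lemma 2 gives
$$c\tau\epsilon^2+\delta\,k_i\,(\bar w_i-\xi(x)-\epsilon)\le0,\qquad\text{hence}\qquad\delta(\bar w_i-\xi(x))\le C\delta^2/\tau.$$
Letting $\delta\to0^\pm$ at a Lebesgue point gives $w_i=\xi$. Exchanging $x,y$ and adding gives the one-sided Lipschitz bound.

Now let $x$ be a Lebesgue point of $\varphi$ where $\xi$ is differentiable and takes an interior value. By (9), $c\tau\epsilon^2\le O(\delta^2+|\delta\epsilon|)$, so $\epsilon=O(\delta)$. With $N=N_i(w(x))$, (9) becomes
$$\tfrac12A\epsilon^2+N\big(\tfrac12\xi'(x)\delta^2-\epsilon\delta\big)\le o(\delta^2).$$
The left side is at least $\frac12N\delta^2(\xi'(x)-N/A)$, which proves the last claim. ∎

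Theorem C supplies the points $Q_x$ for any entropy solution. Hence
$$\partial_xw_i(t,\cdot)\le C\big(1/t+1/d_i\big).\tag{10}$$
Entropy solutions are therefore uniformly bounded in $BV_{\rm loc}$ and continuous from $(0,T]$ to $L^1$. Their potentials are uniformly Lipschitz. Passing to a convergent subsequence gives
$$\bigcap_{T'>T}\mathcal A(T')\subset\mathcal A(T).\tag{11}$$

**Corollary 6.** Let $T\ge T^*$ and $\varphi\in\mathcal A(T)$. The singular part of $\partial_xw_i$ is nonpositive. For a.e. $x$, either $w_i'(x)=0$, or there is $\tilde\omega\in B$ with $\tilde\omega_i=w_i(x)$ such that
$$w_i'(x)\le\frac{N_i(w(x))}{d_i(x)g_i(\tilde\omega)},\qquad F_j\big(P(x)-d_i(x)R_i(\tilde\omega)\big)\ge0\quad\text{for all }j.$$

*Proof.* Take $P=X(T,\cdot)$. Since $T\ge T^*$, the set $\Sigma_i(T,x)$ lies on the side $\{a_i\}$. Where $w_i\in\{\alpha_i,\beta_i\}$, we have $w_i'=0$ a.e. At almost every other point, Lemma 2 gives $P(x)-Q_x=d_i(x)R_i(\tilde\omega)$. Lemma 5 and (6) give the first inequality. Theorem C(a) gives the second. ∎

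**Lemma 7.** Let $u$ be a $\Gamma$-valued $BV_{\rm loc}$ weak solution. Suppose that, for a.e. $t$, no $w_i(t,\cdot)$ has an upward jump. Then $u$ satisfies (2).

*Proof.* We have $(\eta_i)_t+(\sigma_i\eta_i)_x=0$. By the BV chain rule [AFP, §3.10], the left side of (2) is concentrated on jumps. At a jump of speed $s$, the Rankine–Hugoniot condition gives
$$(\sigma_i^--s)\eta_i^-=(\sigma_i^+-s)\eta_i^+=:m.$$
The entropy production is $m(\operatorname{sgn}\eta_i^+-\operatorname{sgn}\eta_i^-)$. It vanishes unless $m\ne0$ and $w_i^->\xi>w_i^+$.

In that case $s$ lies between $\sigma_i^-$ and $\sigma_i^+$, so $s\in\Lambda_i$. The same jump relation for a family $j\ne i$, at the level $w_j^-$, then forces $w_j^+=w_j^-$. By (1) and genuine nonlinearity, $\sigma_i^->\sigma_i^+$. So $m>0$, and the production is negative. ∎

**Remark (the solution concept).** The solutions in [AC] satisfy (10) by definition, so they satisfy (2) by Lemma 7. Conversely, our solutions satisfy (10). The equation then gives the companion decay estimate in time, with the sign compatible with shocks: an upper bound on $-\operatorname{sgn}(\lambda_i)\partial_tw_i$. The flux has weak\* traces $-V_t(\cdot,a)$ and $-V_t(\cdot,b)$, which lie in $f(\Gamma)$ by Lemma 1. Their preimages under $f$ are admissible boundary controls in the sense of [AC].

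## 5. Constructing solutions

Put
$$P_0(x)=\Big(0,\ x,\ \int_a^x\bar u\Big),\qquad F_i^+(Z)=\max_{x\in[a,b]}h_i(Z-P_0(x)),\qquad F_i^-=F_i.$$

**Lemma 8.** Let $X$ be a graph over an open set. Suppose that near each point, for each $i$, one of the following holds:

- $(+)$ $t>0$, $F_i^+(X)=0$, and $X-P_0(x)\in\mathcal C$ for all $x\in[a,b]$.
- $(-)$ $t<T$, $F_i^-(X)=0$, and $P(x)-X\in\mathcal C$ for all $x\in[a,b]$. At each point, all $i$-contacts among these vectors have the same parameter.
- $(0)$ $L_i(\xi)X$ is constant for some $\xi\in I_i$.

Then $X$ is the graph of an entropy solution.

*Proof.* Let $X$ be differentiable at $z$. In case $(+)$, some $X(z)-P_0(x)$ is an $i$-contact, with parameter $\xi_i$. The function $h_i(X(\cdot)-P_0(x))$ has a local maximum at $z$. By Lemma 2, $L_i(\xi_i)\,dX(z)=0$. The same conclusion holds in the other two cases. So the tangent plane is $\Pi(\xi_1,\dots,\xi_n)$, and $X$ is the graph of a weak solution with $w_i=\xi_i$.

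In case $(+)$, Lemma 5 gives $\partial_xw_i\le C/t$. In case $(-)$, apply Lemma 5 to the reflected graph $-X(-z)$. It gives $\partial_xw_i\ge-C/(T-t)$. Moreover $w_i$ is then continuous, since the parameter is single-valued and has a closed graph. In case $(0)$, $w_i$ is constant.

These bounds and the equation give $u\in BV_{\rm loc}$, with no upward jumps. Apply Lemma 7. ∎

Let $X^\pm$ be the graph $\{F_1^\pm=\dots=F_n^\pm=0\}$ given by Lemma 3. Then $X^+$ contains $P_0$ and $X^-$ contains $P$. By Lemma 8, $X^+$ is the graph of an entropy solution $w^+$ for $t>0$. By reflection, $X^-$ is the graph of a weak solution $w^-$ for $t<T$. On these half-planes,
$$\begin{aligned}
w_i^+(t,y)&=\alpha_i\ \text{ if } y<a+\lambda_i^-t, & w_i^+(t,y)&=\beta_i\ \text{ if } y>b+\lambda_i^+t,\\
w_i^-(t,y)&=\alpha_i\ \text{ if } y>b-\lambda_i^-(T-t),\quad & w_i^-(t,y)&=\beta_i\ \text{ if } y<a-\lambda_i^+(T-t).
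\end{aligned}\tag{12}$$
Indeed, monotonicity of $L_i(\alpha_i)$ along $P_0$ and $P$ gives
$$F_i^+(Z)\le L_i(\alpha_i)(Z-P_0(a)),\qquad -F_i^-(Z)\le L_i(\alpha_i)(P(b)-Z).\tag{13}$$
Thus $L_i(\alpha_i)(X^+-P_0(a))\ge0$. In the first region of (12), Lemma 1 gives the reverse inequality. So $L_i(\alpha_i)X^+$ is constant there, which means $w_i^+=\alpha_i$. The other three statements are symmetric.

The next lemma shows that the differential inequalities prevent backward characteristics from meeting inside the strip.

**Lemma 9.** Let $Q$ lie over $(t,y)$, with $t<T$ and $a<y<b$. Suppose $F_i(Q)=0$ and $P(x)-Q\in\mathcal C$ for all $x\in[a,b]$. Assume one of the following:

1. $\varphi\in\mathcal R$, and $F_j(Q)=0$ for all $j$.
2. $\varphi\in K_{\rm in}$.

Then all $i$-contacts among the vectors $P(x)-Q$ have the same parameter.

*Proof.* Let $S=P([a,b])\cup\{Q\}$. For $j\ne i$ choose $G_j$ of type $j$ vanishing on $S$. In case 1 take $G_j=F_j$. In case 2 take the McShane-type extension $G_j(Z)=\max_{Z'\in S}h_j(Z-Z')$.

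Suppose that $x_1<x_2$ give contacts with different parameters.

*Step 1: moving $Q$ to a touching position.* For $\theta\ge0$, Lemma 3 gives a point $Q_\theta$ over $(t,y)$, continuous in $\theta$, with
$$G_j(Q_\theta)=0\quad(j\ne i),\qquad L_i(\alpha_i)(Q-Q_\theta)=\theta.$$
By (7), $Q-Q_\theta$ is a multiple of $(0,0,\partial_iu(\zeta))$ for some $\zeta\in B$. Therefore $L_i(\xi)(Q-Q_\theta)\ge c\theta$ for all $\xi\in I_i$. We can thus choose $\theta\ge0$ with
$$\min_{x\in[x_1,x_2]}h_i(P(x)-Q_\theta)=0.$$
Every minimum point gives an $i$-contact, because the $G_j$ vanish at both ends of the vector.

We claim that some minimum point $x_0\in(x_1,x_2)$ has parameter $\xi_0\in(\alpha_i,\beta_i)$.

- If $\theta=0$, every $x\in[x_1,x_2]$ gives a contact. The parameter is continuous and nonconstant, so the claim holds.
- If $\theta>0$, the values at $x_1$ and $x_2$ are positive. By monotonicity of $L_i(\alpha_i)P$, a contact with parameter $\alpha_i$ would make the value at $x_1$ nonpositive. Likewise, parameter $\beta_i$ would make the value at $x_2$ nonpositive. So any minimum point works.

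By Lemma 2, $P(x_0)-Q_\theta=rR_i(\omega)$, with $\omega_i=\xi_0$ and $r=|x_0-y|<d_i(x_0)$. Put $A=rg_i(\omega)$. The function
$$\Psi(x,\xi)=L_i(\xi)(P(x)-Q_\theta)$$
is nonnegative on $[x_1,x_2]\times I_i$ and vanishes at $(x_0,\xi_0)$.

*Step 2: a second-order contradiction.* The profile is $BV_{\rm loc}$ with no upward jumps. Since $\Psi(x,\xi_0)=\int_{x_0}^x\eta_i(\xi_0,w)\ge0$, we have $w_i(x_0+)\ge\xi_0\ge w_i(x_0-)$. So both limits equal $\xi_0$.

The assumed inequality has the form $\partial_xw_i\le N_i(w(x))/M(x)$, and $M(x)\to A^*>A$ as $x\to x_0$. Indeed:

- In case 1, Lemma 4 gives $A^*=A_i(x_0,\xi_0,d_i(x_0))>A_i(x_0,\xi_0,r)=A$.
- In case 2, $A^*=d_i(x_0)\overline g_i(\xi_0)>A$.

Put $N=N_i(w(x_0+))$. As $\delta\downarrow0$ we have $w_i(x_0+\delta)-\xi_0\le(N/A^*+o(1))\delta$. Taking $\epsilon=N\delta/A$ and using (1) and (6),
$$\Psi(x_0+\delta,\xi_0+\epsilon)\le\frac{A\epsilon^2}2+N\Big(\frac{N\delta^2}{2A^*}-\epsilon\delta\Big)+o(\delta^2)=\frac{N^2\delta^2}{2}\Big(\frac1{A^*}-\frac1A\Big)+o(\delta^2).$$
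This is negative for small $\delta$, a contradiction. ∎

## 6. Proof of Theorem A

**Part 1.** Let $\varphi\in\mathcal R$. By Lemmas 8 and 9, $w^-$ is an entropy solution on $\{t<T,\ a<y<b\}$. By (11) we may assume $T=T_++T_-+2\varepsilon$ with $\varepsilon>0$.

By (12), both $w^+$ and $w^-$ equal $(\beta_1,\dots,\beta_p,\alpha_{p+1},\dots,\alpha_n)$ near the segment
$$t=\varepsilon+\frac{(y-a)T_++(b-y)T_-}{b-a},\qquad a\le y\le b.$$
Use $w^+$ before this segment and $w^-$ after it. The result is an entropy solution joining $\bar u$ to $\varphi$.

**Part 2.** Let $\varphi\in\mathcal A(T)$, and take $\tilde\omega$ from Corollary 6. Apply (8) with $r=d_i(x)$. Under (M), every term on the right is nonnegative. Hence $g_i(\tilde\omega)\ge g_i(\omega^i(x))$, and Corollary 6 gives (3).

**Part 3.** Replace $B$ by a sub-box on which $(\lambda_j-\lambda_i)\partial_jg_i<0$ for some fixed $j\ne i$. Take a Riemann solution consisting of one $i$-rarefaction and one $j$-shock, both nontrivial, with all states interior to this box. Centre it at $(T-\tau,a_i)$. Choose $\tau>0$ so small that the rarefaction lies inside $(a,b)$ at time $T$, and let $\varphi$ be the profile at that time.

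At time $T-\tau$ this solution is constant on $(a,b)$. By Part 1, that constant can be reached when $T$ is large. Both pieces are $L^1$-continuous at the junction, so $\varphi\in\mathcal A(T)$.

Let $\tilde Q$ be the point of the graph over the centre. Self-similarity gives $P(y)-\tilde Q\in\Pi(w(y\pm))$ for all $y$. For $x$ inside the rarefaction,
$$\tilde Q=P(x)-d_i(x)R_i(w(x)),\qquad w_i'(x)=\frac1{\tau\,\partial_i\lambda_i}=\frac{N_i(w(x))}{d_i(x)g_i(w(x))}.$$

By the Lax inequalities and the separation of the $\Lambda_k$, no ray from the centre has the speed $\lambda_j$ of an adjacent state. By (5), $L_j(\cdot)(P(y)-\tilde Q)$ therefore has a simple interior zero for every $y$. So $h_j(P(y)-\tilde Q)<0$ on $[a,b]$, that is, $F_j(\tilde Q)>0$.

For $k\ne i,j$, the coordinate $w_k$ is constant and $|F_k(\tilde Q)|\le C|I_k|$. Shrinking these intervals $I_k$ changes neither $\varphi$ nor $F_j(\tilde Q)$. Once they are small enough, the right side of (8), with $\tilde\omega=w(x)$, is negative. Thus $g_i(w(x))<g_i(\omega^i(x))$ throughout the rarefaction, and (3) fails there. ∎

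## 7. Proof of Theorem B

Corollary 6 gives $\mathcal A(T)\subset K_{\rm out}$.

**The inner bound.** Let $\varphi\in K_{\rm in}$. By (11) we may assume $T>T^*$, so that $s_0=(b-a)/T$ is smaller than every $|\lambda_i|$. Choose $V_*$ so that $X^+$ and $X^-$ agree at the centre of $\Omega$.

Let $D_+$ be the diagonal from $(0,a)$ to $(T,b)$, and $D_-$ the diagonal from $(0,b)$ to $(T,a)$. Put $D(i)=D_+$ for $i>p$ and $D(i)=D_-$ for $i\le p$. On each of the four resulting triangles, use Lemma 3 to define $X$ by
$$F_i^+(X)=0\ \text{ before }D(i),\qquad F_i^-(X)=0\ \text{ after }D(i),\qquad i=1,\dots,n.$$
Then $X(0,\cdot)=P_0$ and $X(T,\cdot)=P$.

*Step 1: the pieces match.* Let $\gamma(t)$ be the curve over $D_+$ given by $X^+$ on the first half and by $X^-$ on the second. It is continuous and joins $P_0(a)$ to $P(b)$.

Let $i>p$. By (12), $w_i^\pm=\alpha_i$ near the open diagonal. By (5), $L_i(\xi)\gamma(t)$ is nondecreasing for every $\xi$, and constant for $\xi=\alpha_i$. Thus
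$$h_i(\gamma(t)-P_0(a))=h_i(P(b)-\gamma(t))=0.$$
Together with (13), this gives $F_i^+(\gamma)=F_i^-(\gamma)=0$.

For $j\le p$, the curve satisfies $F_j^+=0$ on the first half and $F_j^-=0$ on the second. So $\gamma$ solves the defining equations on both sides of $D_+$. The argument for $D_-$ is symmetric, with $\beta_i$ in place of $\alpha_i$.

Hence $X$ is a Lipschitz graph. Its tangent planes lie a.e. in $\mathcal C$, so Lemma 1 applies to it.

*Step 2: case $(0)$ of Lemma 8 holds near $D(i)$.* Let $i>p$. The function $L_i(\alpha_i)X$ is constant on $D_+$. By Lemma 1, it is nondecreasing in the direction $(0,1)$ and nonincreasing in the direction $(1,\lambda_i^-)$. Both directions cross $D_+$ from left to right. So the function is constant near the open diagonal. The case $i\le p$ is symmetric.

*Step 3: the chord conditions hold.* Fix $z\in\Omega$, $x\in[a,b]$ and $j$. If $z$ is on or after $D(j)$, then $F_j^-$ vanishes at both $P(x)$ and $X(z)$. Their difference has a $j$-root by (7).

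If $z$ is before $D(j)$, the slope of $P(x)-X(z)$ is at most $s_0$ when $j>p$, and at least $-s_0$ when $j\le p$. Lemma 1 then gives a $j$-root.

Hence $P(x)-X(z)\in\mathcal C$. By reflection, $X(z)-P_0(x)\in\mathcal C$.

Case $(+)$ of Lemma 8 now holds before $D(i)$. By Lemma 9, case $(-)$ holds after $D(i)$. So $X$ is the graph of an entropy solution, and $\varphi\in\mathcal A(T)$.

**The lower bound on the time.** If $T<T_*$, there are $i$ and $\xi\in(\alpha_i,\beta_i)$ with
$$T\max_{w_i=\xi}|\lambda_i(w)|<b-a.$$
Take a constant $\varphi$ with $w_i=\xi$, and a constant $\bar u$ with $w_i\ne\xi$. Suppose that an entropy solution joins them.

For a.e. $x$, the contact in Theorem C(b) at $(T,x)$ has parameter $\xi$, by Lemma 5. By Lemma 2, its slope is $\lambda_i(\omega)$ with $\omega_i=\xi$. If $d_i(x)$ is close to $b-a$, it must therefore start at a point $(0,y)$ with $a<y<b$.

By Theorem C(a), $y$ maximizes $h_i(X(T,x)-X(0,\cdot))$. Differentiating gives $\eta_i(\xi,\bar u)=0$, a contradiction. ∎

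## 8. Langmuir chromatography

The equations for $n$ concentrations $c_m>0$ are
$$\partial_t\Big(c_m+\frac{\kappa_mc_m}{1+\sum_l c_l}\Big)+\partial_xc_m=0,\qquad 0<\kappa_1<\dots<\kappa_n.$$
We use the following classical facts [RAA, S]. This is a Temple system. Its Riemann invariants are the roots $\theta_1>\dots>\theta_n>0$ of
$$\sum_m\frac{\kappa_mc_m}{\kappa_m-\theta}=1+\sum_mc_m.$$
Its speeds satisfy $\nu_i:=1/\lambda_i=1+\theta_i\Theta$, where $\Theta=\prod_j(\theta_j/\kappa_j)$.

Take $w_i=-\theta_i$. Then $\partial_i\lambda_i=2\Theta\lambda_i^2>0$, so $g_i=2\Theta N_i\lambda_i$. For $j\ne i$, formula (4) gives
$$\partial_j\log(N_i\lambda_i)=\frac{\partial_j\nu_i}{\nu_j-\nu_i}=\frac1{w_j-w_i}-\frac1{w_j}.$$
Since $\partial_j\log\Theta=1/w_j$, we get $\partial_j\log g_i=1/(w_j-w_i)$. This has the sign of $\lambda_j-\lambda_i$, so (M) holds.

**Corollary 10.** Consider Langmuir chromatography on any box where the ranges $\Lambda_i$ are disjoint. Let $T\ge(b-a)/\lambda_1^-$, and let $\bar u$ be arbitrary. A profile is attainable at time $T$ if and only if
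$$\partial_xw_i\le\frac{\lambda_i(w(x))}{(x-a)\,\partial_i\lambda_i(w(x))}\ \prod_{j\ne i}\frac{w_j(x)-w_i(x)}{\omega^i_j(x)-w_i(x)},\qquad i=1,\dots,n.$$

Theorem A(2) also covers the binary counter-current system, which is controlled at both ends. There $n=2$ and the flux is $f-su$, with $\lambda_1<s<\lambda_2$. This change multiplies $g_i$ by $\lambda_i/|\lambda_i-s|$. The logarithmic $w_j$-derivative of that factor is $s\,\partial_j\lambda_i/(\lambda_i(s-\lambda_i))$. Since $\partial_j\lambda_i>0$, it has the sign of $\lambda_j-\lambda_i$, so (M) still holds.
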